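# Walks in the Quarter Plane with Arbitrary Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for D-finiteness of quarter plane walks with an arbitrary finite step set and arbitrary complex multiplicities. It applies to the generating function that records both endpoints of the walk, at a fixed value of the length variable. The dihedral group of the small step theory is replaced by a matrix group over a function field. The generating function is D-finite if and only if this group lives on a finite part of the orbit and has constant traces. If the group is finite, the generating function is D-finite in the length variable as well. We apply the method to two families with finite orbits and large steps in all four directions. One is D-finite and the other is not.

## 1 Introduction

A model is a Laurent polynomial $S(x,y)=\sum a_{i,j}x^iy^j$, where $a_{i,j}\in\mathbb C$ is the multiplicity of the step $(i,j)$. Let $f_{k,l}(x,y,t)$ count the walks in $\mathbb N^2$ that start at $(k,l)$, with $x,y$ marking the endpoint and $t$ the length. We study
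$$F=\sum_{k,l\ge0}f_{k,l}(x,y,t)\,\xi^k\eta^l .$$
Let $p$ and $q$ be the lengths of the longest jumps to the left and downwards, and put $K=1-tS$. Appending a step to a walk gives
$$K f_{k,l}=x^ky^l-\sum_{j=1}^q A_j^{k,l}(x)\,y^{-j}-\sum_{i=1}^p B_i^{k,l}(y)\,x^{-i}. \tag{1}$$
Here the *section* $A_j^{k,l}$ counts walks whose last step leaves the quadrant and lands in row $-j$. The section $B_i^{k,l}$ counts those landing in column $-i$ at a nonnegative height. We write $\mathcal A_j=\sum A_j^{k,l}\xi^k\eta^l$, and similarly $\mathcal B_i$.

For steps in $\{-1,0,1\}^2$, Bousquet-Mélou and Mishna [6] organized the classification around a dihedral group. Kauers and Yatchak [11] introduced complex multiplicities, determined the models whose group has order at most eight, and suggested that D-finiteness is still equivalent to finiteness of the group. For nonnegative multiplicities this was proved by Dreyfus, Elvey Price and Raschel [7], following Kurkova and Raschel [12]. A complete list of the finite groups was announced in [8].

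For longer steps, Bostan, Bousquet-Mélou and Melczer [4] replaced the group by an *orbit*. They solved many models with a finite orbit and gave evidence that its finiteness may still govern D-finiteness. Bonnet and Hardouin [3] developed the Galois theory of the orbit and proved algebraicity for some models with $p=q=1$. Fayolle and Raschel [10] outlined an analytic approach. We know of no earlier criterion that covers all step sets.

Theorem 1 below is such a criterion. It has two parts. The analytic continuation of the sections must involve only a finite part of the orbit, and the matrices describing this continuation must have constant traces. Theorem 2 adds D-finiteness in $t$ when the matrices form a finite group. The second part of the criterion is invisible for small steps, but it cannot be dropped: Section 7 gives a five-step model with a finite orbit that is not D-finite, even for walks from the origin.

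Continuing the sections along the kernel curve is an idea of Malyshev, see [9, 12]. Our way of cancelling one section at the cost of introducing others is a form of the compensation approach [1, 2]. Recovering D-finiteness from principal parts is also the strategy of [7].

## 2 Models of Interest

We assume that each coordinate increases along some step and decreases along some step. Nothing else is assumed about $S$.

We fix a number $t$ that is transcendental over $\mathbb Q(a_{i,j})$ and satisfies $|t|\sum|a_{i,j}|<1$. Then $K$ is squarefree and has no factor depending on one variable only. Choose $r<1$ such that
$$|t|\sum|a_{i,j}x^iy^j|<1\qquad\text{for } r\le|x|,|y|\le1 .$$
By Rouché's theorem:

> **(R)** For $r\le|x|\le1$, the polynomial $y^qK(x,y)$ has exactly $q$ roots with $|y|<r$ and none with $r\le|y|\le1$. The same holds with $x,q$ and $y,p$ exchanged.

The functions $x^pA_j^{k,l}(x)$ and $B_i^{k,l}(y)$ are holomorphic in the unit disk and bounded there, uniformly in $k,l$.

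A function is D-finite in a variable if it satisfies a linear differential equation in that variable whose coefficients are polynomials in all the variables that are not fixed. This property survives fixing $t$ and extracting Taylor coefficients in the other variables. We use the usual closure properties [13] freely.

The *orbit* is a bipartite graph of algebraic functions of $x$. Start with the black vertex $x$. Join each black vertex $v$ to the roots $w$ of $K(v,w)=0$, taken as white vertices, and each white vertex $w$ to the roots $v$ of the same equation. The edges $e=(v,w)$ are the elements of the orbit of [4], with $S$ specialized to $1/t$.

We regard the vertices as germs at a base point in the unit disk. When $x$ moves along a path, all vertices move with it. A vertex is *active* at a point if its modulus there is less than 1. An edge is active if both its ends are.

Paths and points are always generic. They avoid the countably many points where a vertex has a zero, a pole or a branch point, where two vertices of the same colour agree, or where $[y^{-q}]S$ vanishes. At the points where we compare formulas, no vertex has modulus 1.

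## 3 The Group of the Model

Introduce symbols $\mathsf A_{v,j}$, $\mathsf B_{w,i}$ and $\mathsf g_e$ for the black vertices, white vertices and edges. For $e=(v,w)$ put
$$R_e=\mathsf g_e-\sum_{j}w^{-j}\mathsf A_{v,j}-\sum_i v^{-i}\mathsf B_{w,i}.$$
A *formula* is a finite sum
$$\varphi=\sum_j\lambda_j\mathsf A_{x,j}+\sum_e\mu_eR_e$$
whose coefficients are rational functions of the vertices. It is *admissible* at a point if the symbols $\mathsf A,\mathsf B$ of all inactive vertices cancel. It is *section-free* if all symbols $\mathsf A,\mathsf B$ cancel.

An admissible formula has *values* $\varphi(k,l)$. These are the germs obtained by substituting $A_j^{k,l}(v)$, $B_i^{k,l}(w)$ and $v^kw^l$ for the three kinds of symbols. By (1), the values of $R_e$ vanish if $e$ is active.

We call two formulas *equivalent* at a point if they differ by a combination of the $R_e$ with $e$ active. A formula is *reduced* if $\mu_e=0$ on all active edges. Every formula is equivalent to exactly one reduced formula.

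**Lemma 1.** *Let $\varphi$ be reduced and admissible.*

1. *The series $\sum\varphi(k,l)\xi^k\eta^l$ is meromorphic for $|\xi|,|\eta|<1$. If $\mu_e\ne0$ for $e=(v,w)$, it has a pole along $\xi v=1$ when $v$ is inactive, and along $\eta w=1$ when $w$ is inactive.*
2. *If all values of $\varphi$ vanish, then $\varphi=0$.*

*Proof.* Since the sections are bounded, the series differs from
$$\sum_{e=(v,w)}\frac{\mu_e}{(1-\xi v)(1-\eta w)}$$
by a function holomorphic in the bidisk. The residue along $\xi v=1$ is a nonzero multiple of $\sum_{e\ni v}\mu_e/(1-\eta w)$. This is not zero, because the neighbours $w$ of $v$ are distinct. The case of $w$ is symmetric. This proves (1).

If all values vanish, (1) gives $\mu=0$. So $\sum_j\lambda_jA_j^{k,l}(x)=0$ for all $k,l$. Take $(k,l)=(p,q-j)$ and decompose the walks by their first step. Only walks that exit at once contribute, and we obtain
$$\sum_{j'\le j}\lambda_{j'}\,[y^{j-j'-q}]S=0\qquad(j=1,\dots,q).$$
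This system is triangular with diagonal entries $[y^{-q}]S\neq0$, so $\lambda=0$. ∎

To *continue* a formula along a path, we cut the path into finitely many arcs and choose a formula admissible on each arc, so that consecutive formulas are equivalent at the cut points. The values of the last formula are then the analytic continuations of the values of the first. By Lemma 1, the result is unique up to equivalence.

For a finite set $\Sigma$ of vertices containing $x$, let $L$ be a finite Galois extension of $\mathbb C(x)$ containing $\Sigma$ and its neighbours. Let $X$ be the compact Riemann surface of $L$.

**Lemma 2.** *Every point of $X$ has a neighbourhood $N$ with the following property. A formula over $L$ that involves only vertices of $\Sigma$ and is admissible at one point of $N$ is equivalent there to a formula over $L$ that is admissible on all of $N$.*

*Proof.* Choose $N$ so small that any vertex of $\Sigma$, or neighbour of one, with modulus less than $r$ somewhere in $N$ is active throughout $N$.

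Suppose that the symbols $\mathsf A_{v,j}$ occur and that $r\le|v|<1$ at the given point. By (R), $v$ has $q$ neighbours $w$ with $|w|<r$. The $q\times q$ matrix $(w^{-j})$ is invertible. Adding a suitable combination of the corresponding $R_e$ therefore removes the $\mathsf A_{v,j}$, and introduces only symbols of these neighbours and edges. Treat the white vertices in the same way. All remaining section symbols now belong to vertices of modulus less than $r$. ∎

We say that the model has **finite reach** if the formulas $\mathsf A_{x,1},\dots,\mathsf A_{x,q}$ can be continued along every path, and the reduced formulas so obtained involve only a finite set $\Sigma$ of vertices. By Lemma 2, every model with a finite orbit has finite reach.

Assume finite reach. By Lemma 2, the sections continue to meromorphic functions on the universal cover of $X$. Let $V$ be the $L$-span of the reduced continuations of the $\mathsf A_{x,j}$ along all loops in $X$. It has finite dimension, and $\pi_1(X)$ acts on it $L$-linearly by continuation.

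Let $V_0\subseteq V$ consist of the formulas equivalent to a section-free formula over $L$ on $\Sigma$. They correspond to the section-free equations of [4], and every loop fixes them. The **group of the model** is the image
$$G\subseteq \mathrm{GL}(V/V_0)$$
of $\pi_1(X)$. It is a finitely generated group of matrices over the function field $L$, and it is obtained from $S$ by interpolation alone. The results below hold for every choice of $\Sigma$ and $L$.

## 4 Models with Constant Traces

**Theorem 1.** *For the fixed value of $t$, the following are equivalent.*

1. *$F$ is D-finite in $x$.*
2. *The model has finite reach, and the trace of every element of $G$ is constant, that is, lies in $\mathbb C$.*
3. *$F$ is D-finite in each of $x,y,\xi,\eta$.*

*If the orbit is finite, they are also equivalent to the D-finiteness in $x$ of all the $f_{k,l}$.*

For a finite orbit, condition (2) is a finite check. By a theorem of Procesi [14], the trace of any word in given $d\times d$ matrices is a polynomial in the traces of words of length less than $2^d$.

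Reversing all steps exchanges $(x,y)$ with $(\xi,\eta)$. So the theorem also shows that condition (2) is invariant under reversal, which is not apparent from its definition.

Clearly (3) implies (1). We prove the other two implications.

### 4.1 Necessity

Suppose that $F$ is D-finite in $x$. Each $\mathcal A_j$ is a finite combination of coefficients $[y^l]F$, with Laurent polynomials in $x$ as multipliers. Hence the $\mathcal A_j$ satisfy a common differential equation in $x$, with leading coefficient $\Delta(x,\xi,\eta)\neq0$.

Let $\Sigma_0$ consist of the black vertices $v$ with $\Delta(x,1/v,\eta)=0$ identically and the white vertices $w$ with $\Delta(x,\xi,1/w)=0$ identically. This set is finite. Let $\Sigma$ consist of $x$, the vertices of $\Sigma_0$, and their neighbours.

Let $\varphi$ be a reduced continuation of $\mathsf A_{x,j}$. Its generating series is a continuation of $\mathcal A_j$. It therefore satisfies the differential equation, and its poles lie in $\{\Delta=0\}$. By Lemma 1, every edge with $\mu_e\ne0$ has an end in $\Sigma_0$. So $\varphi$ involves only $\Sigma$.

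Now cover any path by finitely many neighbourhoods from Lemma 2. Apply that lemma and reduction alternately. After each reduction we are back in $\Sigma$, so the continuation reaches the end of the path. The model has finite reach.

For the traces we only use that every $A_j^{k,l}$ is D-finite. Since $V$ has finite dimension, Lemma 1 provides finitely many pairs $(k,l)$ such that an element of $V$ is determined by its values at these pairs. The branches of each $A^{k,l}_j$ span a finite-dimensional complex vector space. Hence the continuations of the $\mathsf A_{x,j}$ span a finite-dimensional complex subspace $W\subseteq V$.

The space $W$ is invariant and spans $V$ over $L$. Each loop is therefore annihilated on $V$ by a nonzero polynomial with complex coefficients, and its eigenvalues are constant. This proves (2). It also shows that, for a finite orbit, (2) follows from the D-finiteness of all $f_{k,l}$.

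### 4.2 Finitely many unknown coefficients

The next lemma serves both Theorem 1 and Theorem 2. In it, $\tau$ stands for $(\xi,\eta)$ or for $(t,\xi,\eta)$ and ranges over a small generic open set. In the second case $X$ varies algebraically with $t$.

**Lemma 3.** *Suppose that, on the universal cover of $X$,*
$$\mathcal A_j=P_j+\sum_{\nu=1}^N c_\nu(\tau)\,U_{j,\nu}\qquad(j=1,\dots,q),$$
*where the $c_\nu$ are arbitrary functions and:*

- *the $P_j$ and $U_{j,\nu}$ are meromorphic, with poles over finitely many points of $X$ that are algebraic in $\tau$;*
- *the $P_j$ are D-finite in $(x,\tau)$, and their Laurent coefficients at points algebraic in $\tau$ are D-finite in $\tau$;*
- *the $U_{j,\nu}$ are either algebraic in $(x,\tau)$, or $t$ is fixed and they are D-finite functions of $x$ alone.*

*Then $F$ is D-finite in $x$, $y$ and $\tau$.*

*Proof.* Put $g=1/((1-\xi x)(1-\eta y))$, $\mathcal A=\sum\mathcal A_jy^{-j}$ and $\mathcal B=\sum\mathcal B_ix^{-i}$. Then $KF=g-\mathcal A-\mathcal B$.

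For a function $u(x,y)$ and $r<|y|<1$, let $Iu$ be the combination of $x^{-1},\dots,x^{-p}$ that agrees with $u$ at the $p$ small roots $x$ given by (R). If $u$ is multivalued, we use branches defined along fixed paths. We have $\mathcal B=I(g-\mathcal A)$.

Fix a generic radius $\rho\in(r,1)$. Consider the following conditions on a combination $U=\sum_{j,\nu}d_\nu U_{j,\nu}y^{-j}$:

- (a) $x^pU$ extends holomorphically to $|x|\le\rho$;
- (b) the coefficients of $IU$ extend holomorphically to $|y|\le\rho$;
- (c) $U=IU$ on the part of the curve $K=0$ with $|x|,|y|\le\rho$.

Suppose they hold. Then $x^py^q(U-IU)$ is holomorphic on this bidisk and vanishes on the reduced curve $x^py^qK=0$. So $U-IU=KH$ with $H$ holomorphic. No monomial of $U-IU$ has two nonnegative exponents. Hence $H=[x^{\ge}y^{\ge}]\,tSH$. The right side is a contraction for the norm $\sum|H_{i,j}|\rho^{i+j}$, so $H=0$. Thus (a)–(c) imply $U=IU$ identically.

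Conditions (a)–(c) say that certain linear forms $\Lambda(U)$ vanish. Each $\Lambda$ is a Laurent coefficient of a combination, with algebraic coefficients, of branches of $U$. It is taken at a pole, at a branch point, or at a base point where two germs are compared. These points are algebraic in $\tau$, and they are independent of $\tau$ under the second alternative for the $U_{j,\nu}$. In both cases the coefficients of the $d_\nu$ in $\Lambda(U)$ are algebraic in $\tau$.

The same forms can be applied to $\mathcal A$ and to $P=\sum P_jy^{-j}$. The values $\Lambda(\mathcal A)$ are algebraic in $\tau$. Indeed, $\mathcal A$ satisfies (a), the function $I\mathcal A=Ig-\mathcal B$ is algebraic up to a term satisfying (b), and $\mathcal A-I\mathcal A=g-Ig$ on the curve. The values $\Lambda(P)$ are D-finite by assumption.

The linear system $\Lambda(U)=\Lambda(\mathcal A)-\Lambda(P)$ has the solution $d=c$. It has finite rank, algebraic coefficients and D-finite right-hand sides. By Cramer's rule it has a D-finite solution $d=\tilde c$.

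Let $\tilde{\mathcal A}$ be obtained from $\mathcal A$ by replacing $c$ with $\tilde c$. Then $\mathcal A-\tilde{\mathcal A}$ satisfies (a)–(c), so it equals its own interpolant. It follows that
$$KF=g-Ig-\tilde{\mathcal A}+I\tilde{\mathcal A},$$
and the right side is D-finite. ∎

### 4.3 Sufficiency

Assume (2). The traces on $V$ and on $V/V_0$ differ by $\dim V_0$. So every loop acts on $V$ with constant traces of all its powers, and hence with constant characteristic polynomial.

We use Shirshov's theorem [15]: a finitely generated algebra over a field is finite-dimensional if it satisfies a polynomial identity and every product of its generators is algebraic. It applies to the complex algebra spanned by the loops acting on $V$, since this algebra consists of matrices over $L$. Therefore the space $W$ of Section 4.1 has finite dimension.

Let $\Phi$ be the vector of generating series of a basis of $W$. Its monodromy is given by complex matrices that do not depend on $\tau=(\xi,\eta)$.

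Every flat bundle on $X$ has a meromorphic frame. So there is a meromorphic matrix $\Psi$, independent of $\tau$ and with nonzero determinant, that has the same monodromy. The matrix $\Psi^{-1}\Psi'$ is rational on $X$. Hence the entries of $\Psi$ and $\Psi^{-1}$ are D-finite.

The vector $\Psi^{-1}\Phi$ is single-valued and meromorphic on $X$. By Lemma 2 it has two kinds of poles. Those of the first kind are bounded by a divisor $E$ that is independent of $\tau$. Those of the second kind are simple poles at the points where $\xi v=1$ or $\eta w=1$, for vertices $v,w$ in $\Sigma$.

At a pole of the second kind, the residue of $\Phi$ comes only from the symbols $\mathsf g_e$, so it is algebraic in $\tau$. The residue of $\Psi^{-1}\Phi$ is therefore D-finite in $\tau$.

Enlarge $E$ so that, by the Riemann–Roch theorem, each of these points carries a rational function with residue 1 there and all other poles bounded by $E$. These functions can be chosen algebraic in $\tau$. After subtracting suitable multiples of them, we are left with a vector whose entries lie in the fixed space $H^0(X,E)$. Multiplying by $\Psi$ gives a representation as in Lemma 3, with the $U_{j,\nu}$ independent of $\tau$. This proves (3), and Theorem 1 follows. ∎

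## 5 Models with a Finite Group

**Theorem 2.** *If the model has finite reach and $G$ is finite, then $F$ is D-finite in all five variables $x,y,\xi,\eta,t$. In particular, every $f_{k,l}(x,y,t)$ is D-finite.*

*Proof.* Replace $X$ by the finite unramified cover on which $G$ becomes trivial. Continuation along a loop $\gamma$ now adds a section-free formula to $\mathsf A_{x,j}$. It thus adds an algebraic function $r_j(\gamma)$ to $\mathcal A_j$, and $r_j$ is a homomorphism on $H_1(X,\mathbb Z)$.

The curve $X$, its cover, and the identities among vertices that we have used are all defined over the algebraic closure of $\mathbb Q(a_{i,j},t)$. Since $t$ is transcendental over $\mathbb Q(a_{i,j})$, they deform algebraically with $t$.

Finitely many formulas from Lemma 2 describe $\mathcal A_j$ on a fundamental domain and along a set of generating loops. Admissibility and equivalence are given by strict inequalities, so these formulas remain valid for nearby $t$. Hence the $r_j(\gamma)$ are algebraic in $x$ and $\tau=(t,\xi,\eta)$. Moreover, the poles of $\mathcal A_j$ are bounded by a divisor that is algebraic in $\tau$.

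Choose a basis $\gamma_\alpha$ of $H_1(X,\mathbb Z)$. Choose differentials of the second kind, algebraic in $t$, that form a basis of the de Rham cohomology. Their period matrix is a fundamental solution of the Picard–Fuchs system. Its inverse solves the dual system and so has D-finite entries. Integrals of these differentials between algebraic endpoints solve the same system with an algebraic inhomogeneous term, so they are D-finite too.

Combining the two, we get meromorphic D-finite functions $u_\alpha$ with period 1 along $\gamma_\alpha$ and period 0 along the other basis elements. Put
$$P_j=\sum_\alpha r_j(\gamma_\alpha)\,u_\alpha .$$
Then $\mathcal A_j-P_j$ is single-valued on $X$, with bounded poles. It lies in a Riemann–Roch space that has a basis algebraic in $\tau$. Lemma 3 applies. ∎

For example, suppose that the orbit is finite and $p=q=1$. Modulo $\mathsf g_e$, the relation $R_e$ reads $v\mathsf A_{v,1}=-w\mathsf B_{w,1}$. So every continuation of $x\mathsf A_{x,1}$ equals, modulo the symbols $\mathsf g_e$ and up to equivalence, one of the finitely many elements $v\mathsf A_{v,1}$ or $-w\mathsf B_{w,1}$. Thus $G$ is finite. Reversing the steps covers the opposite case.

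**Corollary 3.** *If the orbit is finite and either all backward steps or all forward steps are small, then $F$ is D-finite in all five variables.*

## 6 Models with Infinite Reach

Call a model *connected* if the following holds, together with its mirror image in $x$ and $y$. From every point of the curve $K=0$ with $|x|>1>|y|$, one can reach the circle $|y|=1$ along the curve without leaving this region earlier.

**Theorem 4.** *If the model is connected and its orbit is an infinite tree, then $F$ is not D-finite in $x$.*

*Proof.* Suppose the reach is finite, and continue $\mathsf A_{x,1}$ until $x$ is inactive. By admissibility, some edge at $x$ has $\mu_e\ne0$.

If $\mu_e\ne0$ on an edge whose far end is inactive, then the symbols of that end must cancel. This forces $\mu\neq0$ on a second edge there. In a tree, this edge leads further away from $x$. Since $\mu$ has finite support, we arrive at an edge $e$ with $\mu_e\neq0$ whose near end is inactive and whose far end is active.

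By connectedness, we can move $e$ until its far end becomes inactive, keeping its near end inactive. The edge is never active during this motion, so $\mu_e$ does not change. Repeating the argument produces reduced formulas with edges arbitrarily far from $x$. This contradicts finite reach, and Theorem 1 applies. ∎

Consider a small step model whose kernel curve has genus one. By Rouché's theorem, two of the four branch points in $x$ lie outside the unit disk.

Suppose that a component of the region $|x|>1>|y|$ on the curve did not reach $|y|=1$. It would then cover the exterior of the unit disk properly, and with degree one by (R). The two branch points make this impossible. So the model is connected.

The orbit of such a model is a cycle if its dihedral group is finite, and an infinite path otherwise. Corollary 3 and Theorem 4 therefore give the equivalence suggested in [11], in the following form.

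**Corollary 5.** *For a small step model of genus one with arbitrary complex multiplicities, $F$ is D-finite if and only if the dihedral group is finite.*

## 7 Two Families with Large Steps in All Directions

Let $m,n\ge1$ and
$$P(z)=\sum_{k=1}^m\alpha_kz^{k+1}-\sum_{k=1}^n\beta_kz^{-k},\qquad\alpha_m\beta_n\ne0 .$$

| | Step polynomial | Example: $P=z^3-z^{-2}$ |
|---|---|---|
| Family A | $\dfrac{P(1/x)-P(y)}{1/x-y}$ | $(-2,0),(-1,1),(0,2),(2,-1),(1,-2)$ |
| Family B | $\dfrac{P(x)-P(y)}{x-y}$ | $(2,0),(1,1),(0,2),(-2,-1),(-1,-2)$ |

For $n=1$, family A consists of the tandem walks that encode bipolar orientations [5]. For $m=n=1$, family B is Kreweras' model.

Put $h(z)=z-tP(z)$, and let $z_0,\dots,z_{m+n}$ be the roots of $h(z)=c$. The edges of the orbit are $(1/z_i,z_j)$ for family A and $(z_i,z_j)$ for family B, with $i\neq j$. So both orbits are finite.

We take $|t|$ small. Then $h$ maps the unit circle to a Jordan curve. The unit disk contains $n+1$ roots when $c$ is inside this curve, and $n$ roots when $c$ is outside.

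**Theorem 6.** *Every model of family A is D-finite in all five variables, and*
$$f_{0,0}(0,0,t)=[z^0]\,\bigl(1-tP'(z)\bigr)H(z)^2,\qquad H(z)=\exp\bigl(-[y^0]\log K(1/z,y)\bigr).$$
*A model of family B is D-finite if $m=1$ or $n=1$. Otherwise not even $f_{0,0}(x,y,t)$ is D-finite.*

### 7.1 Family A

Here $p=m$ and $q=n$. Take a base point with $c$ outside the curve. There are $q$ active white vertices, and every active black vertex is adjacent to all of them. Modulo the $\mathsf g_e$ and the active relations, all admissible section symbols can therefore be expressed by the $pq$ symbols $\mathsf B_{w,i}$ with $w$ active.

For a complex $p\times q$ matrix $(c_{i,j})$, consider the substitution
$$\mathsf A_{v,j}\mapsto\sum_ic_{i,j}v^{-i},\qquad \mathsf B_{w,i}\mapsto-\sum_jc_{i,j}w^{-j},\qquad\mathsf g_e\mapsto0 .$$
It annihilates every $R_e$, so its value on a formula is unchanged by continuation. By Vandermonde's determinant, these substitutions separate all combinations of the $pq$ symbols above. Hence $G$ is trivial, and Theorem 2 applies.

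For the excursions, note that $(1-xy)K=x(h(1/x)-h(y))$. Work on the torus $|x|=1$, $|y|=1/4$. For $|c|=1/2$, let $u_c(x)$ and $v_c(y)$ be the power series with
$$[x^\ge]\,x\bigl(h(1/x)-c\bigr)u_c=1,\qquad[y^\ge]\,\bigl(c-h(y)\bigr)v_c=1 .$$
Then
$$[x^\ge y^\ge]\,(1-xy)K\,u_cv_c=v_c+xu_c .$$
As a function of $c$, $u_c$ is holomorphic inside the circle, while $v_c$ is holomorphic outside with $v_c\sim1/c$. Integrating over $c$ turns the right side into 1. Therefore
$$f_{0,0}=(1-xy)\,\frac1{2\pi i}\oint u_cv_c\,dc .$$

Write $c=h(z)$. The two factors multiplying $u_c$ and $v_c$ become $(1-xz)K(x,z)$ and $(z-y)K(1/z,y)$. Wiener–Hopf factorization gives $u_c(0)=H(z)$ and $v_c(0)=H(z)/z$. Substituting $dc=h'(z)\,dz$ yields the stated formula.

### 7.2 Family B

If $m=1$ or $n=1$, Corollary 3 applies. Let $m,n\ge2$, and suppose that $f_{0,0}$ is D-finite. Then so is $D(z)=h'(z)f_{0,0}(z,z,t)$.

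Let $J$ index the $n+1$ active roots for $c$ inside the curve, and put
$$w_i=z_i^n\Big/\prod_{j\in J\setminus\{i\}}(z_i-z_j).$$
Then $\sum w_i=1$, and $\sum w_iz_i^{-s}=0$ for $s=1,\dots,n$. Evaluate (1) at $(z_i,z_j)$, multiply by $w_iw_j$ and sum over $i,j\in J$. The sections cancel and only the diagonal survives on the left:
$$\sum_{i\in J}w_i^2D(z_i)=1. \tag{2}$$
When a root enters the disk, (2) expresses its value of $D$ through those of the other $n$.

Any root can be made to leave or enter next. To see this, rescale $z$ and $c$ by $t^{1/(n+1)}$ inside the curve and by $t^{-1/m}$ outside. In the limit $t\to0$ we obtain the irreducible equations $\zeta+\beta_n\zeta^{-n}=\gamma$ and $\zeta-\alpha_m\zeta^{m+1}=\gamma$. So the monodromy is transitive on the active roots inside, and on the inactive roots outside.

Start at $c=1/2$. There is one root $z_1\approx c$, there are $n$ tiny roots of order $|t|^{1/n}$, and there are $m$ huge roots of order $|t|^{-1/m}$. Let $z_2,z_j$ be two tiny roots and $z_k,z_l$ two huge ones. Let $U$ index the active roots other than $z_j$. For $i\in U$ put
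$$e_i=\frac{z_i^{2n}D(z_i)}{\prod_{s\in U\setminus\{i\}}(z_i-z_s)^2},\qquad\pi_i=(z_i-z_j)(z_i-z_k),\qquad\pi_i'=(z_i-z_j)(z_i-z_l).$$

First let $z_j$ leave the disk. Then keep $Z=U\setminus\{1\}$ active while the remaining active root is exchanged in the order $1\to j\to k\to1$. For $i\notin Z$ write $E_i=z_i^{2n}D(z_i)/\prod_{s\in Z}(z_i-z_s)^2$. Equation (2) for $J=Z\cup\{i,i'\}$ becomes
$$E_i+E_{i'}=(z_i-z_{i'})^2-\sum_{s\in Z}e_s(z_s-z_1)^2\Bigl(\frac1{z_i-z_s}-\frac1{z_{i'}-z_s}\Bigr)^2 .$$
Take the alternating sum of the three instances. The round trip acts on the vector $e$ by the affine involution
$$\sigma:\quad e_1\mapsto-e_1+2\pi_1\Bigl(1-\sum_{s\in U\setminus\{1\}}\frac{e_s}{\pi_s}\Bigr),$$
which fixes the other coordinates. The round trip $2\to j\to l\to2$ gives an involution $\sigma'$ of the same form, with the index 2 and with $\pi'$.

Every word in $\sigma,\sigma'$ is realized by a path. Continuing back along that path shows that the image of $e$ under the word is obtained by replacing each $D(z_i)$ with one of its branches. Since $D$ is D-finite, these images span a finite-dimensional complex vector space.

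The linear part $M$ of $\sigma\sigma'$ preserves the plane of the first two coordinates. There it has determinant 1 and trace $4\chi-2$, where
$$\chi=\frac{(z_1-z_k)(z_2-z_l)}{(z_2-z_k)(z_1-z_l)} .$$
As $t\to0$ we have $\chi-1\sim c\,(1/z_l-1/z_k)$, and the last factor is asymptotically independent of $c$. So the trace is not constant. Hence no nonzero complex polynomial in $M$ has a kernel in this plane.

The vector $\delta=\sigma(e)-e$ lies in the plane, and the vectors $M^\nu\delta$ span a finite-dimensional complex space. Therefore $\delta=0$, which means
$$\sum_{s\in U}\frac{e_s}{\pi_s}=1 .$$

This fails for small $t$. We have $e_1=O(1)$ and $\pi_1\to\infty$. For a tiny root, put $\varepsilon=|t|^{1/n}$. Then $D(z_s)=O(1/\varepsilon)$, so $e_s=O(\varepsilon^3)$, while $\pi_s$ has order $\varepsilon|t|^{-1/m}$. The sum tends to 0. This contradiction completes the proof of Theorem 6. ∎

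## 8 Remaining Questions

Theorem 1 covers every step set, but it does not produce a list of the D-finite models. Three questions remain open here.

First, the theorem concerns all starting points at once. Family B shows how its mechanism can be made to work for the origin alone. We have not excluded that some model is D-finite from the origin and not from another point.

Second, D-finiteness in all five variables implies constant traces and follows from a finite group. We do not know whether constant traces are always enough for D-finiteness in $t$.

Third, in every model with finite reach that we know, the orbit is finite. Is there a connected model with finite reach and an infinite orbit?
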